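\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathcal}

\title{Gaussian Processes with Errors in Variables:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric regression with noisy covariates can be handled by placing a Gaussian process prior on the regression function and a Dirichlet process mixture prior on the covariate density. Zhou, Pati, Wang, Yang and Carroll state that the resulting posterior contracts at adaptive $L_1$ rates for every level $\delta_n$ of Gaussian measurement error. We show that this is false in the stated generality, even after the assumptions on the prior are repaired. We give a short proof of a corrected theorem. For gamma and similar priors on the rescaling parameter it covers the regime $\delta_n\lesssim n^{-1/(2\beta+1)}$ that motivates their work, and it yields both of their rates, almost surely and with smaller logarithmic factors. The proof works directly with Fourier coefficients. It needs no deconvolution kernel estimator, no empirical process inequality and no earlier contraction theorem.
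\end{abstract}

\noindent{\bf Keywords:} Dirichlet process mixtures, measurement error, posterior contraction, rescaled Gaussian processes

\section{Introduction}
In regression with errors in variables, the covariate is seen only through a noisy proxy. The data are independent pairs $(Y_i,W_i)$ with
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\varepsilon_i,\qquad W_i=X_i+\delta_n\varepsilon_i',\qquad i=1,\ldots,n.
\end{equation}
Here $X_i$ has density $p_0$ on $[0,1]$, the errors $\varepsilon_i,\varepsilon_i'$ are standard normal, these three variables are independent, and $\delta_n>0$ is known. The unknowns are $f_0$ and $p_0$, of H\"older smoothness $\beta$ and $\beta'\ge\beta$.

The frequentist theory is classical. With Gaussian error of fixed variance the optimal rates are logarithmic \citep{CH88,FT93}, and polynomial rates return when the variance decreases quickly enough \citep{Fan92}. On the Bayesian side, \citet{SPMC13} and \citet{DRRS18} treat density deconvolution with Dirichlet process mixtures, while \citet{Ray13} and \citet{KS18} give general methods for inverse problems.

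The closest work is \citet{Z23}, which contains the only earlier argument for model \eqref{eq:model} that we know of. Its Theorem~1 states, without restriction on $\delta_n$, that for large $M$ the posterior probability of
\begin{equation}\label{eq:claim}
\big\{\|f-f_0\|_1<M\max(\epsilon_n,\delta_n^{\beta}),\quad \|p-p_0\|_1<M\max(\epsilon_n',\delta_n^{\beta'})\big\}
\end{equation}
tends to one almost surely. The rates are $\epsilon_n=n^{-\beta/(2\beta+1)}\log^tn$ and $\epsilon_n'=n^{-\beta'/(2\beta'+1)}\log^tn$, where $t>1$, $t\ge(2\vee q)\beta/(2\beta+1)$, and $q$ is the tail parameter of Assumption~\ref{a:A} below. The theorem singles out the case $\delta_n\lesssim\epsilon_n^{1/\beta}$.

We do not prove this statement in full, because it is false. Two assumptions on the prior need repair (Section~\ref{s:ass}), and Theorem~\ref{t:counter} shows that after the repairs the statement still fails at $\delta_n=\epsilon_n^{1/\beta}$. Theorem~\ref{t:main} proves its whole conclusion under an explicit bound on $\delta_n$, which differs from $\epsilon_n^{1/\beta}$ by a power of $\log n$.

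\subsection{Bayesian Nonparametric Regression with Errors in Variables}
Let $\phi_s$ be the $\mathrm N(0,s^2)$ density and $\phi=\phi_1$. Under the parameter $(f,p)$, one observation has density
\[
g_{f,p}(y,w)=\int_0^1\phi\{y-f(x)\}\,\phi_{\delta_n}(w-x)\,p(x)\,dx .
\]
We write $P_{f,p}$ for the law of the sample and $P_0=P_{f_0,p_0}$. The prior is $\Pi$ and the posterior is $\Pi_n$. The posterior of $p$ given $W_{1:n}$ alone is $\Pi_n^W$. It is not the marginal of $\Pi_n$, since the law of $Y$ given $W$ depends on $p$.

\subsection{Prior Specifications}
Under $\Pi$, the functions $f$ and $p$ are independent. Let $\mu_a$ be the law on $C[0,1]$ of the centered Gaussian process with covariance $\exp\{-a^2(x-x')^2\}$. Draw $A$ from a density $\pi_A$, draw $f\sim\mu_A$, and condition the pair on $\|f\|_\infty<A_0$.

For the covariate density, draw $F\sim\mathrm{DP}(\alpha)$ and $\sigma\sim G$ independently. The parameter space of \citet{Z23} consists of densities on $[0,1]$. The mixture $\phi_\sigma*F$ is never such a density, so a convention is needed, and they do not give one. We fix any $z_0\in(0,1)$, condition on $Z:=\int_0^1\phi_\sigma*F\ge z_0$, and set $p=(\phi_\sigma*F)/Z$ on $[0,1]$.

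\section{Posterior Contraction Properties}
\subsection{Notation and Preliminaries}
Throughout, $L=\log n$. Norms are taken on $[0,1]$ unless another domain is shown. A function belongs to $\m C^b$ if its derivative of order $\lceil b\rceil-1$ is H\"older continuous with exponent $b-\lceil b\rceil+1$. We write $a\lesssim b$ for $a=O(b)$ and $a\ll b$ for $a=o(b)$. Inequalities are asserted for large $n$. The constants $c,C>0$ may change from line to line. They, and all $o(1)$ terms, are uniform in $(f,p)$.

\subsection{Assumptions}\label{s:ass}
\begin{ass}\label{a:f}
$f_0\in\m C^\beta[0,1]$ with $\beta>1/2$, and $\|f_0\|_\infty<A_0$.
\end{ass}
\begin{ass}\label{a:p}
$p_0\in\m C^{\beta'}[0,1]$ with $\beta'\ge\beta$, and $p_0\ge1/B$ for some $B>0$.
\end{ass}
\begin{ass}\label{a:A}
There are $d_1,d_2>0$ and $d_0,q\ge0$ such that, for large $a$,
\[
a^{d_0}\exp(-d_1a\log^qa)\lesssim\pi_A(a)\lesssim a^{d_0}\exp(-d_2a\log^qa).
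\]
\end{ass}
\begin{ass}\label{a:DP}
The finite measure $\alpha$ dominates a positive multiple of Lebesgue measure on a neighborhood of $[0,1]$, and $G[s/2,s]\ge e^{-C/s}$ for small $s$.
\end{ass}

Assumptions \ref{a:f}--\ref{a:A} are those of \citet{Z23}. Their fourth assumption needs two repairs. First, it has no support condition on $\alpha$, and so allows $F$ to be a fixed point mass. Second, its last inequality bounds the mass of $G$ from above, where \citet{STG13} bound it from below. As printed it allows $\sigma^{-2}$ to be uniform on $[1,2]$. All draws of $p$ are then bounded by one constant, and the posterior is inconsistent at any $p_0$ that exceeds it. Reversing the inequality gives our condition on $G$. Their three tail conditions on $\alpha$ and $G$ are not needed here.

\subsection{Main Theorem on Posterior Contraction}
\begin{thm}\label{t:main}
Let Assumptions \ref{a:f}--\ref{a:DP} hold, put $\kappa=\max(1,q-1/2)$, and suppose that
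\begin{equation}\label{eq:noise}
\delta_n\lesssim n^{-1/(2\beta+1)}L^{1-2\beta\kappa/(2\beta+1)}.
\end{equation}
Then, for all $t_1>\kappa\beta/(2\beta+1)$ and $t_2>\beta'/(2\beta'+1)$,
\[
\Pi_n\big\{\|f-f_0\|_1<n^{-\beta/(2\beta+1)}L^{t_1},\ \ \|p-p_0\|_1<n^{-\beta'/(2\beta'+1)}L^{t_2}\big\}\to1\quad\text{almost surely.}
\]
\end{thm}

One may take $t_1=t_2=t$, so the set \eqref{eq:claim} has posterior probability tending to one. If $q\le3/2+1/(2\beta)$, and in particular for a gamma prior on $A$, condition \eqref{eq:noise} holds for every $\delta_n\lesssim n^{-1/(2\beta+1)}$. The next theorem shows that it cannot be replaced by $\delta_n\lesssim\epsilon_n^{1/\beta}$, however large $t$ is chosen.

\begin{thm}\label{t:counter}
Let $\beta=2$, $q=7/4$, $p_0\equiv1$ and $A_0\ge1$, and let Assumption~\ref{a:DP} hold. There are $f_0$ and $\pi_A$ satisfying Assumptions \ref{a:f} and \ref{a:A} with the following property. For every $t\ge1$ and $M>0$, if $\epsilon_n=n^{-2/5}L^t$ and $\delta_n=\epsilon_n^{1/2}$, then along a deterministic subsequence
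\[
\Pi_n\{\|f-f_0\|_1\le M\epsilon_n,\ \|p-p_0\|_1\le M\epsilon_n\}\to0\quad\text{almost surely.}
\]
\end{thm}

Theorem~\ref{t:main} is proved in Appendix~\ref{s:main}. The starting point is that the means of $e^{-2\pi ijW}$ and $Ye^{-2\pi ijW}$ are the Fourier coefficients of $p$ and $fp$, multiplied by $e^{-2\pi^2j^2\delta_n^2}$. Bernstein's and Markov's inequalities therefore control the low frequencies of a posterior draw. Under either prior, a rough draw is very unlikely to have the right low frequencies, and a smooth draw is determined by them. This gives the slower of the two rates for both functions.

The same argument gives the faster rate for $p$ under $\Pi_n^W$. The first display in Appendix~B of \citet{Z23} passes from $\Pi_n$ to $\Pi_n^W$ without proof. We supply this step by exchanging the posterior draw of $p$ with an independent draw from $\Pi_n^W$.

In comparison, \citet{Z23} analyze a ratio of deconvolution kernel estimators with the inequalities of Talagrand and Borell. They also import the sieve and prior mass bounds of \citet{VZ09}, the contraction theorem of \citet{STG13} and an inversion inequality of \citet{DRRS18}. None of these results is used below.

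Several ideas are borrowed. Lemma~\ref{l:bayes} is a form of the basic argument of \citet{GGV00}. Tests built from linear statistics are used by \citet{GN11} and \citet{Ray13}, and inversion on a sieve by \citet{KS18}. Excluding parameters or hyperparameters by upper bounds on small ball probabilities follows \citet{Cas08} and \citet{RS17}. The link between covering numbers and small balls is due to \citet{KL93}, and \citet{CKP14} obtain sharp logarithmic factors for the related heat kernel priors. For mixtures, band-limited approximation appears in \citet{Scr14} and the stick-breaking sieve in \citet{STG13}. \citet{MWY24} bound the number of mixture components through trigonometric moments. For that purpose we use the Fej\'er kernel inequality for power sums \citep[Chapter~5]{Mon94}. The cutoff in Lemma~\ref{l:inv} is the one in \citet[Section~1.3]{Hor83}.

\section{Discussion}
Under Assumptions \ref{a:f}--\ref{a:DP} the logarithmic factor in $\delta_n$ matters. For the prior of Theorem~\ref{t:counter}, the conclusion holds at $\delta_n=n^{-1/5}$ and fails at $\delta_n=n^{-1/5}L^{t/2}$. The reason is that Assumption~\ref{a:A} lets $\pi_A$ oscillate. The posterior can then be pushed to a value of $A$ at which $f$ contains frequencies that the measurement error hides.

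We have not decided whether \eqref{eq:claim} holds beyond \eqref{eq:noise} for regular priors such as the gamma, nor which power of $L$ in \eqref{eq:noise} is the best possible. Both theorems use the convention $Z\ge z_0$, which prevents distant atoms from creating spikes at the endpoints.

\appendix
\section{Technical Results}
\subsection{Notations and Backgrounds}
Let $k=\lceil L\rceil$. A sequence $K=K_n$ is \emph{moderate} if $n^c\le K\le n^{1/2-c}$ for some $c>0$. For $u$ on $[0,1]$ put
\[
\hat u(j)=\int_0^1u(x)e^{-2\pi ijx}dx,\qquad |u|_J^2=\sum_{|j|\le J}|\hat u(j)|^2,\qquad \|u\|_{[K]}=\max_{0\le j\le k}K^{-j}\|u^{(j)}\|_\infty .
\]
Leibniz's rule gives $\|uv\|_{[K+K']}\le\|u\|_{[K]}\|v\|_{[K']}$. On $\R$ we write $\tilde u(\lambda)=\int u(x)e^{-i\lambda x}dx$.

\emph{Polynomials.} Taylor's theorem and $k!\ge(k/e)^k$ show that, on an interval of length $\ell=e^{-5}k/K$,
\begin{equation}\label{eq:taylor}
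\|u\|_{[K]}\le2n^2\ \Longrightarrow\ u\text{ is within $2n^{-2}$ of a Taylor polynomial of degree $<k$}.
\end{equation}
If $P$ has degree $<k$ and $I'\subset I$ are intervals with $|I|\le|I'|+\omega$, then
\begin{equation}\label{eq:cheb}
\sup_I|P|\le e^{2k\sqrt{\omega/|I'|}}\sup_{I'}|P|,\qquad \sup_{I'}|P|\le k|I'|^{-1/2}\|P\|_{L_2(I')}.
\end{equation}
The first bound follows from the extremal property of Chebyshev polynomials, and the second from expansion in Legendre polynomials.

\emph{Fej\'er kernels.} The kernel $\Phi_m(x)=\sum_{|j|<m}(1-|j|/m)e^{2\pi ijx}=\sin^2(\pi mx)/\{m\sin^2(\pi x)\}$ is nonnegative, equals $m$ at $0$, and is at least $4m/\pi^2$ within $1/(2m)$ of an integer. If $u\in\m C^{1/2}[0,1]$, its periodic extension satisfies $\|u(\cdot+h)-u\|_2\lesssim|h|^{1/2}$. By Minkowski's inequality its Fej\'er means satisfy
\begin{equation}\label{eq:fejer}
\sum_{|j|\ge m}|\hat u(j)|^2\le\|\Phi_m*u-u\|_2^2\lesssim1/m .
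\end{equation}

\emph{Band-limited approximation.} Extend $u\in\m C^b[0,1]$, $b>1/2$, to a compactly supported element of $\m C^b(\R)$. The extension lies in every Sobolev space of order less than $b$, so $(1+|\lambda|)^\tau\tilde u\in L_1\cap L_2(\R)$ for some $\tau>0$. Fix a smooth even $\Theta:\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Define $u_K$ by $\tilde u_K=\Theta(\cdot/K)\tilde u$. This is smoothing by a kernel of infinite order, so $\|u_K-u\|_\infty\lesssim K^{-b}$. Also $\|u_K\|_{[K]}\lesssim1$.

\emph{Gaussian measures.} For the following facts see \citet{VZ08}. With $s=1/(2a)$, the law $\mu_a$ is that of white noise convolved with $(\sqrt\pi/a)^{1/2}\phi_s$. Hence $h=\phi_s*v$ lies in its reproducing kernel Hilbert space, with $\|h\|_\HH^2\le a\|v\|^2_{L_2(\R)}$. The Cameron--Martin formula states that, for $\Psi\ge0$,
\begin{equation}\label{eq:CM}
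\int\Psi(f)\,d\mu_a=\int\Psi(f+h)\,e^{-\zeta_h(f)-\|h\|_\HH^2/2}\,d\mu_a,\qquad \zeta_h\sim\mathrm N(0,\|h\|_\HH^2).
\end{equation}
It implies $\mu_a(\|f-h\|_\infty\le r)\ge e^{-\|h\|^2_\HH/2}\mu_a(\|f\|_\infty\le r)$. Anderson's inequality states that among balls of a given radius the centered one has the largest measure.

The two conditionings in $\Pi$ are on fixed events of positive probability. They multiply upper bounds by a constant, and they do not decrease the probability of subsets of those events.

\subsection{Auxiliary Results}
The lemmas are proved in Appendix~\ref{s:aux}. In each of them $D$, $J$ and $K$ are moderate.

\begin{lem}\label{l:prior}
(a) If $2a\sqrt L\le K$, then $\mu_a(\|f\|_{[K]}>n)\le e^{-\sqrt n/2}$.

(b) There is $C_0$ such that $\mu_a(\|f-f_{0,K}\|_\infty\le1/n)\ge e^{-CKL}$ whenever $C_0K\le a\sqrt L\lesssim K$.

(c) $\Pi\{\|p-p_0\|_\infty\le C(K^{-\beta'}+1/n)\}\ge e^{-CKL}$.
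\end{lem}

Let $\PP$ be the joint law under which the parameters are drawn from $\Pi$ and the data from $P_{f,p}$. An event may involve the parameters, the data, and further variables drawn given these.

\begin{lem}\label{l:bayes}
Suppose that $\Pi(\|f-f_0\|_\infty+\|p-p_0\|_\infty\le C\sqrt{D/n})\ge e^{-CD}$. There is $C_*$, depending only on $C$ and $B$, such that $\PP(E_n)\le e^{-C_*D}$ implies $\Pi_n(E_n)\le e^{-D}$ eventually, almost surely. The same holds for $\Pi_n^W$, with $f$ and $Y_{1:n}$ omitted.
\end{lem}

We call $E_n$ \emph{$D$-negligible} if $\PP(E_n)\le e^{-CD}$ eventually, for every $C$.

\begin{lem}\label{l:test}
Let $(u,u_0)$ be $(p,p_0)$ or $(fp,f_0p_0)$. There is an event $\m T_n$ determined by the data, and in the first case by $W_{1:n}$, such that $P_0(\m T_n^c)\le n^{-2}$ and, for all $R\ge1$ and all $(f,p)$ with $\|f\|_\infty\le A_0$,
\[
|u-u_0|_J\ge CR\,e^{2\pi^2J^2\delta_n^2}\sqrt{JL/n}\quad\Longrightarrow\quad P_{f,p}(\m T_n)\le e^{-RJL}.
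\]
\end{lem}

\begin{lem}\label{l:rough}
If $D/L\ll J\le D$, there is $K$ with $D/L\le K\ll J$ such that the following events are $D$-negligible:
\[
\{|p-p_0|_J\le J^{-1/2},\ \|p\|_{[K]}>n\},\qquad\{|f-f_0|_{J/2}\le J^{-1/3},\ \|f\|_{[K]}>n\}.
\]
\end{lem}

\begin{lem}\label{l:inv}
Let $K\ll J$, $\|u\|_{[K]}\le n^2$ and $u_0\in\m C^b[0,1]$ with $b>1/2$. Put $\eta=|u-u_0|_J+K^{-b}+1/n$. Then, uniformly in $u$,
\[
\|u-u_0\|_1\lesssim\eta,\qquad\|u-u_0\|_2\le n^{o(1)}\eta,\qquad\|u-u_0\|_\infty\le n^{o(1)}\sqrt J\,\eta .
\]
\end{lem}

\section{Proof of Theorem \ref{t:main}}\label{s:main}
Put $K_f=(n/L^\kappa)^{1/(2\beta+1)}$, $K_p=(n/L)^{1/(2\beta'+1)}$ and
\[
D_f=K_fL^\kappa=nK_f^{-2\beta},\qquad D_p=K_pL=nK_p^{-2\beta'}.
\]
These sequences are moderate because $\beta>1/2$. We have $D_p\le D_f$, and \eqref{eq:noise} reads $\delta_n\lesssim L/D_f$. By Assumption~\ref{a:A}, the event $A\sqrt L\in[C_0K_f,2C_0K_f]$ has probability at least $\exp(-CK_fL^{q-1/2})$. By Lemma~\ref{l:prior}, therefore, Lemma~\ref{l:bayes} applies to $\Pi_n$ with $D=D_f$, and to $\Pi_n^W$ with any $D\in[D_p,D_f]$.

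Fix a small $\gamma>0$ and define
\begin{align*}
\m G(D)&=\big\{p:\ \|p-p_0\|_1\le L^\gamma\sqrt{D/n},\ \ \|p-p_0\|_2\le n^\gamma\sqrt{D/n},\ \ \|p-p_0\|_\infty\le n^\gamma D/\sqrt n\big\},\\
\m F&=\big\{f:\ \|f-f_0\|_1\le L^{2\gamma}\sqrt{D_f/n},\ \ \|f-f_0\|_2\le n^{2\gamma}\sqrt{D_f/n}\big\}.
\end{align*}
As $\gamma$ can be arbitrarily small, it is enough to show that $\Pi_n\{\m F\times\m G(D_p)\}\to1$. All limits below hold almost surely. By the Borel--Cantelli lemma, the events $\m T_n$ of Lemma~\ref{l:test} occur eventually.

\medskip\noindent\emph{Step 1: the density.} For $D\in[D_p,D_f]$ let $J=(\log L)^{1/3}D/L$. Then $e^{2\pi^2J^2\delta_n^2}=L^{o(1)}$ and $JL\gg D$. Take $R=1$ in Lemma~\ref{l:test}. On $\m T_n$ and outside a $D$-negligible event, it gives
\[
|p-p_0|_J\le L^{o(1)}\sqrt{D/n}\le J^{-1/2}.
\]
Outside another such event, Lemma~\ref{l:rough} gives $\|p\|_{[K]}\le n$. Since $K\ge K_p$, Lemma~\ref{l:inv} then gives $p\in\m G(D)$. By Lemma~\ref{l:bayes},
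\begin{equation}\label{eq:step1}
\Pi_n\{p\in\m G(D_f)\}\to1,\qquad\Pi_n^W\{\m G(D)^c\}\le e^{-D}\ \text{ eventually}.
\end{equation}

\noindent\emph{Step 2: the regression function.} Take $D=D_f$, with $J$ and $K$ as above. By Step 1 and Lemmas \ref{l:bayes} and \ref{l:test}, we may assume that $p\in\m G(D)$ and $|fp-f_0p_0|_J\le L^{o(1)}\sqrt{D/n}$. We use the identity
\begin{equation}\label{eq:id}
(f-f_0)p_0=(fp-f_0p_0)-f(p-p_0)
\end{equation}
twice. First, it gives $|(f-f_0)p_0|_J\le J^{-1/2}$. Let $Q$ be the Fej\'er mean of $1/p_0$ of order $\lfloor J/2\rfloor$. Then $\|Q\|_\infty\le B$, and by \eqref{eq:fejer},
\[
|f-f_0|_{J/2}\le B\,|(f-f_0)p_0|_J+2A_0\|1-Qp_0\|_2\lesssim J^{-1/2}.
\]
By Lemma~\ref{l:rough} we may thus assume $\|f\|_{[K]}\le n$ as well as $\|p\|_{[K]}\le n$. Then $\|fp\|_{[2K]}\le n^2$, and Lemma~\ref{l:inv} applies to $fp$ with $u_0=f_0p_0\in\m C^\beta$ and $K\ge K_f$. A second use of \eqref{eq:id} gives $f\in\m F$. Hence $\Pi_n(f\in\m F)\to1$.

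\medskip\noindent\emph{Step 3: the faster rate for the density.} Let $D\in[D_p,D_f]$ and $D'=\max(D_p,n^{-\gamma}D)$. We show that $\Pi_n\{p\in\m G(D)\}\to1$ implies $\Pi_n\{p\in\m G(D')\}\to1$. A bounded number of such steps leads from $D_f$ to $D_p$.

Let $\Lambda_{f,p}=\prod_ig_{f,p}(Y_i\mid W_i)$ be the conditional likelihood. Draw $p'\sim\Pi_n^W$, independently of everything else given $W_{1:n}$. Given the data, the law of $(f,p,p')$ is proportional to $\Lambda_{f,p}\,\Pi(df)\,\Pi_n^W(dp)\,\Pi_n^W(dp')$. Exchanging the names of $p$ and $p'$ and using \eqref{eq:step1}, we get
\[
\Pi_n\big\{p\notin\m G(D'),\ \Lambda_{f,p}\le e^{D'/2}\Lambda_{f,p'}\big\}\le e^{D'/2}\,\Pi_n^W\{\m G(D')^c\}\to0 .
\]
It remains to show that $E_n=\{f\in\m F,\ p,p'\in\m G(D),\ \Lambda_{f,p}>e^{D'/2}\Lambda_{f,p'}\}$ is $D_f$-negligible.

Let $\eta=n^\gamma D/\sqrt n=o(1)$, and let $\pi_p(x\mid w)\propto p(x)\phi_{\delta_n}(w-x)$ be the density of $X$ given $W=w$. For $p,p'\in\m G(D)$ we have $\pi_{p'}=(1+\theta)\pi_p$, where $|\theta|\lesssim\eta$ and $\int\theta\pi_p\,dx=0$. So $V=g_{f,p'}(Y\mid W)/g_{f,p}(Y\mid W)-1$ satisfies $|V|\lesssim\eta$ and $E_{f,p}(V\mid W)=0$. With $f_0$ extended to $\R$,
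\[
g_{f,p'}(y\mid w)-g_{f,p}(y\mid w)=\int\big[\phi\{y-f(x)\}-\phi\{y-f_0(w)\}\big]\,\theta\,\pi_p\,dx .
\]
The Cauchy--Schwarz inequality and the boundedness of $f$ and $f_0$ give
\[
E_{f,p}(V^2\mid W=w)\lesssim\eta^2\int\big[e^{\{f(x)-f_0(w)\}^2}-1\big]\pi_p\,dx\lesssim\eta^2\rho(w),
\]
where $\rho(w)=\int\{f(x)-f_0(w)\}^2\pi_p\,dx$. This function does not depend on $p'$, and for $f\in\m F$,
\[
E_{f,p}\,\rho(W)\lesssim\|f-f_0\|_2^2+\delta_n^{2(\beta\wedge1)}\le\bar\rho:=n^{4\gamma}D_f/n+\delta_n^{2(\beta\wedge1)}.
\]
Take $s=LD_f/D'$. Then $s\eta\le Ln^{2\gamma}D_f/\sqrt n\to0$, so $(1+V)^{-s}\le1-sV+Cs^2V^2$. Apply Markov's inequality to $(\Lambda_{f,p}/\Lambda_{f,p'})^s=\prod_i(1+V_i)^{-s}$, integrating over $Y_{1:n}$ first. This gives
\[
\PP(E_n)\le\exp\big(-sD'/2+Cns^2\eta^2\bar\rho\big)\le\exp\big(-LD_f/2+CL^2n^{4\gamma}D_f^2\bar\rho\big).
\]
Since $\beta>1/2$, both $D_f^2/n$ and $D_f\delta_n^{2(\beta\wedge1)}$ are $O(n^{-c})$. For small $\gamma$ the last term in the exponent is therefore $o(D_f)$, and $E_n$ is $D_f$-negligible. \qed

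\section{Proof of Theorem \ref{t:counter}}
Let $T_l=2^{2^l}$ and $a_l=C_1T_l/\sqrt{\log T_l}$. Define
\[
f_0(x)=\sum_{l\ge1}\frac{\cos(2\pi T_lx)}{l^2T_l^2},\qquad
\pi_A(a)\propto\begin{cases}\exp(-a\log^{7/4}a),&a\in\bigcup_l[a_l,2a_l],\\ \exp(-d_1a\log^{7/4}a),&\text{all other }a\ge1.\end{cases}
\]
We choose $C_1$ large and then $d_1$ large. Neither depends on $t$. Assumptions \ref{a:f} and \ref{a:A} hold. Given $t$, choose $n=n_l$ so that $T:=T_l\sim\sqrt{t\log L}/(20\delta_n)$. With $N=n^{1/5}$ we have $T=NL^{-t/2+o(1)}$ and $l=L^{o(1)}$. Put $D=TL^{5/4}$, and let $\m B$ be the set in the theorem.

Extend $f_0$ by multiplying its series by a smooth cutoff. The gaps in the series give $\|f_{0,8\pi T}-f_0\|_\infty\lesssim T^{-4}$. Also $\Pi(a_l\le A\le2a_l)\ge e^{-CD}$ before conditioning, and $p_0\in\m C^3$. By Lemma~\ref{l:prior} with $K=8\pi T$, Lemma~\ref{l:bayes} applies at level $D$, with $C_*$ independent of $d_1$ and $t$.

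\medskip\noindent\emph{Step 1: the posterior concentrates on $a_l\le A\le2a_l$.} The values $A\ge e^{-4}T/\sqrt L$ outside this interval have prior mass at most $e^{-cd_1D}$. For large $d_1$, Lemma~\ref{l:bayes} excludes them. For smaller $A$ we may assume $\|f\|_{[K]}\le n$ with $K=e^{-3}T$, by Lemma~\ref{l:prior}(a).

Let $\chi(x)=\sin^{2k}(\pi x)$ and $e_T(x)=\cos(2\pi Tx)$. Then $\chi$ is a trigonometric polynomial of degree $k$, with $\|\chi\|_{[K]}\le1$ and $\|\chi\|_2^2\le\int\chi\asymp L^{-1/2}$. Integration by parts gives $|\widehat{\chi f}(j)|\le n(K/|j|)^k$. So $\chi f$ is uniformly within $1/n$ of its Fourier sum of degree $T-1$, which is orthogonal to $e_T$. Therefore
\[
\frac{\int\chi}{2l^2T^2}=\int f_0\chi e_T\le\|\chi\|_2\big(|fp-f_0|_{2T}+A_0|p-1|_{2T}\big)+\frac1n .
\]
One of the two seminorms is thus at least $N^{-2}L^{t-1/4+o(1)}$. Apply Lemma~\ref{l:test} with $J=2T$ and $R=L^{0.28}$, so that $RJL\gg D$. Since $e^{8\pi^2T^2\delta_n^2}\le L^{t/5}$, its threshold is at most $N^{-2}L^{0.78-t/20+o(1)}$, which is smaller for $t\ge1$. Lemma~\ref{l:bayes} now excludes the smaller values of $A$.

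By Lemma~\ref{l:prior}(a), it remains to bound the posterior mass of
\[
\m B'=\m B\cap\{a_l\le A\le2a_l,\ \|f\|_{[CT]}\le n\}.
\]
On $\m B'$, Lemma~\ref{l:inv} with $J=TL$ and the bound $|u|_J\le\sqrt{2J+1}\,\|u\|_1$ give $\|f-f_0\|_\infty\le N^{-1+o(1)}$.

\medskip\noindent\emph{Step 2: many translates of $\m B$ are almost as likely.} Let $S=15T$, $\rho=L\epsilon_n$ and $\psi(x)=\{\sin(\pi x)/(\pi x)\}^2$. For $\xi\in\{0,1\}^S$ put
\[
h_\xi(x)=\rho\cos(4\pi Sx)\sum_{j=1}^S\xi_j\,\psi(Sx-j+1/2).
\]
Since $\sum_{j\in\mathbb Z}\psi(x-j)=1=\int\psi$, the norms of $h_\xi$ in $L_\infty(\R)$ and $L_2(\R)$ are at most $\rho$. Its spectrum lies in $2\pi S\le|\lambda|\le6\pi S$. For $a\in[a_l,2a_l]$ and large $C_1$ it follows that
\[
\|h_\xi\|_\HH^2\le a\rho^2e^{9\pi^2S^2/a^2}\le1,\qquad\|h_\xi*\phi_{\delta_n}\|_{L_2(\R)}\le\rho e^{-2\pi^2S^2\delta_n^2}\le\rho L^{-11t}.
\]
As $\psi\ge0.8$ on $[-1/4,1/4]$, each coordinate in which $\xi$ and $\xi'$ differ contributes at least $c\rho/S$ to $\|h_\xi-h_{\xi'}\|_1$. There are at least $2^{S/8}$ vectors $\xi$ with pairwise Hamming distances at least $S/8$ \citep[Lemma~2.9]{Tsy09}. For the corresponding family $\m H$ of functions, the sets $\m B+(h,0)$, $h\in\m H$, are disjoint.

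Fix $h\in\m H$ and a point of $\m B'$, and let $V=g_{f+h,p}/g_{f,p}-1$. Expectations are under $P_{f,p}$, so $EV=0$ and $E|V|=\iint|g_{f+h,p}-g_{f,p}|$. In this integral, replace $\phi\{y-f(x)-h(x)\}-\phi\{y-f(x)\}$ by $-h(x)\phi'\{y-f_0(w)\}$, and then replace $p$ by $1$. The errors total $O\{\rho(\rho+\|f-f_0\|_\infty+\delta_n)\}$. What remains is at most
\[
\|(h1_{[0,1]})*\phi_{\delta_n}\|_{L_1(\R)}\le\|h*\phi_{\delta_n}\|_1+C\rho\delta_n .
\]
Hence $E|V|\lesssim\rho L^{-11t}$. Also $|\log(1+V)|\le\rho(|Y|+A_0+1)$. Expanding to second order on $\{|Y|\le L\}$ and using the Gaussian tail elsewhere gives
\[
E(1+V)^{-L^2}\le1+CL^5\rho\,E|V|+1/n\le1+CT/n .
\]
By Markov's inequality, $\prod_i(1+V_i)<e^{-S/50}$ has probability at most $e^{-cSL^2}$. Under $\mu_a$, the event $\zeta_h>S/50$ has probability at most $e^{-cS^2}$. Let $E_n$ be the part of $\m B'$ on which
\[
e^{-\zeta_h-\|h\|_\HH^2/2}\prod_i(1+V_i)<e^{-S/20}\quad\text{for some }h\in\m H .
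\]
A union bound shows that $E_n$ is $D$-negligible. On $\m B'$ we have $\|f+h\|_\infty<A_0$, so \eqref{eq:CM} gives $\Pi_n\{\m B+(h,0)\}\ge e^{-S/20}\Pi_n(\m B'\setminus E_n)$. Summing over $\m H$, we obtain $\Pi_n(\m B'\setminus E_n)\le e^{S/20}2^{-S/8}\to0$. \qed

\section{Proof of Auxiliary Results}\label{s:aux}
\subsection{Proof of Lemma \ref{l:prior}}
(a) For $j\le k+1$, the variance of $f^{(j)}(x)$ is $(2a^2)^j(2j-1)!!\le K^{2j}$. By Jensen's inequality, $E\exp(K^{-j}\|f^{(j)}\|_1)\le3$. So $\|f^{(j)}\|_1\le\sqrt nK^j$ for all these $j$, except with probability $3(k+2)e^{-\sqrt n}$. Now use $\|u\|_\infty\le\|u\|_1+\|u'\|_1$.

For (b) and (c), let $u$ be the extension of $f_0$ or $p_0$, and let $s\le s_0=c_0\sqrt L/K$ with $c_0$ small. For $|\lambda|\le K$ we have $e^{s^2\lambda^2/2}\le2(1+|\lambda|)^\tau$. Indeed, the left side is at most $2$ if $|\lambda|\le1/s$, and at most $n^{c_0^2/2}\le s^{-\tau}$ otherwise. Define $v$ by $\tilde v=e^{s^2\lambda^2/2}\tilde u_K$. By dominated convergence, uniformly in $s\le s_0$,
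\begin{equation}\label{eq:v}
u_K=\phi_s*v,\qquad\|\tilde v\|_{L_1(\R)}+\|v\|_{L_2(\R)}\lesssim1,\qquad\sup_\R|v-u|\to0 .
\end{equation}

(b) With $C_0=1/(2c_0)$, \eqref{eq:v} gives $\|f_{0,K}\|_\HH^2\lesssim a$. So it is enough to treat the centered ball. By (a), the set $\{\|f\|_{[CK]}\le n\}$ has measure at least $1/2$. By \eqref{eq:taylor}, its elements are determined to within $2n^{-2}$ by $O(K)$ Taylor coefficients. When each interval is rescaled to unit length, these coefficients are bounded by $n^2$. Rounding them to multiples of $n^{-2}$ splits the set into $e^{O(KL)}$ pieces of diameter at most $1/n$. One piece has measure at least $e^{-CKL}$, and Anderson's inequality finishes the proof.

(c) Choose a compact interval $I$ containing $[0,1]$ in its interior, so small that $u>0$ on $I$, that $\int_Iu<1/z_0$, and that the lower bound on $\alpha$ holds near $I$. Let $s\in[s_0/2,s_0]$ and $x_l=l/K'$, where $K'$ is a large multiple of $K$. For $|\lambda|\ge K$, the Fourier transform of $z\mapsto v(z)\phi_s(x-z)$ is $O\{e^{-s^2(|\lambda|-K)^2/2}\}$. Poisson summation and the Gaussian tail therefore give, uniformly on $[0,1]$,
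\[
\frac1{K'}\sum_{x_l\in I}v(x_l)\phi_s(x-x_l)=u_K(x)+O(1/n).
\]
By \eqref{eq:v}, the $O(K)$ weights $v(x_l)/K'$ are at least $c/K$, and their sum $w$ tends to $\int_Iu$. Let $w_l=v(x_l)/(wK')$. Suppose that $\sigma=s$ and
\[
w_l-2n^{-3}\le F[x_l,x_l+n^{-2}]\le w_l-n^{-3}\quad\text{for all }x_l\in I .
\]
Then $\|w\,\phi_\sigma*F-p_0\|_\infty\lesssim K^{-\beta'}+1/n$. Hence $Z\ge z_0$, and $p-p_0$ satisfies the same bound.

The masses of these intervals and of the rest of $\R$ have a Dirichlet law with parameters in $[cn^{-2},\alpha(\R)]$. On the displayed cube all the masses are at least $n^{-3}$. So the Dirichlet density there, like the volume of the cube, is at least $n^{-CK}$. Finally, $G[s_0/2,s_0]\ge e^{-CK}$. \qed

\subsection{Proof of Lemma \ref{l:bayes}}
Let $\m L=\prod_i(g_{f,p}/g_{f_0,p_0})(Y_i,W_i)$, and let $\m N$ be the neighborhood in the hypothesis. On $\m N$, the Cauchy--Schwarz inequality in $x$ gives
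\[
\iint\frac{g_{f_0,p_0}^2}{g_{f,p}}\le\int_0^1e^{(f-f_0)^2}\frac{p_0^2}{p}\le e^{\|f-f_0\|_\infty^2}\Big\{1+\int_0^1\frac{(p-p_0)^2}p\Big\}\le e^{C'D/n}.
\]
By Jensen's inequality, $E_0(\int\m L\,d\Pi)^{-1}\le\Pi(\m N)^{-1}\sup_{\m N}E_0\m L^{-1}\le e^{(C+C')D}$. By Fubini's theorem, $E_0\{\Pi_n(E_n)\int\m L\,d\Pi\}=\PP(E_n)$. Markov's inequality and the Borel--Cantelli lemma show that each of these two random variables is eventually at most $n^2$ times its mean. Hence $\Pi_n(E_n)\le n^4e^{(C+C')D}\PP(E_n)$ eventually. The proof for $\Pi_n^W$ is the same. \qed

\subsection{Proof of Lemma \ref{l:test}}
Let $U=1$ in the first case and $U=Y1\{|Y|\le L\}$ in the second. Let $\m T_n$ be the event that, for $l=1,2$ and $|j|\le2J$, the sample mean of $U^le^{2\pi ijW}$ is within $C\sqrt{L/n}$ of its mean under $P_0$. These variables are bounded by $L^2$ and have bounded variance. Bernstein's inequality and a union bound give $P_0(\m T_n^c)\le n^{-2}$.

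Given $(f,p)$, let $\psi$ be the Fourier sum of $u-u_0$ over $|j|\le J$, scaled so that $\|\psi\|_2=1$. Put $\xi=U\psi(W)$ and $x=\sqrt{JL/n}$. The measurement error multiplies the $j$th Fourier coefficient by $e^{-2\pi^2j^2\delta_n^2}$. Allowing $1/n$ for the truncation of $Y$, we get
\[
E_{f,p}\xi-E_0\xi\ge e^{-2\pi^2J^2\delta_n^2}|u-u_0|_J-1/n .
\]
The absolute values of the coefficients of $\psi$ sum to at most $\sqrt{2J+1}$. Since $J$ is moderate, this gives $|x\xi|\le1/2$. Since $E_0\xi^2\lesssim\|p_0\|_\infty$, it also gives $\sum_i\xi_i\le nE_0\xi+Cnx$ and $\sum_i\xi_i^2\le Cn$ on $\m T_n$. As $1-z\ge e^{-z-z^2}$ for $|z|\le1/2$,
\[
\prod_i(1-x\xi_i)\ge\exp(-nxE_0\xi-Cnx^2)\quad\text{on }\m T_n .
\]
The product is positive, and its mean under $P_{f,p}$ is at most $\exp(-nxE_{f,p}\xi)$. Markov's inequality gives $P_{f,p}(\m T_n)\le\exp\{-nx(E_{f,p}\xi-E_0\xi-Cx)\}$, and $nx^2=JL$. \qed

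\subsection{Proof of Lemma \ref{l:rough}}
Choose integers with $D/L\ll H\ll m\ll K\ll J$. All of them lie between $J/L$ and $J$.

\emph{The mixture.} If $\sigma\ge\sqrt k/K$, then $\sup_\R|\phi_\sigma^{(j)}|\le j^{j/2}\sigma^{-j-1}\le K^{j+1}$ for $j\le k$, so $\|p\|_{[K]}\le K/z_0\le n$. In the stick-breaking representation of $F$ \citep{Set94}, the mass left after $H$ atoms is $e^{-\Gamma}$, where $\Gamma$ is a gamma variable with shape $H$ and rate $\alpha(\R)$. This mass exceeds $1/n$ with probability at most $\{\alpha(\R)L\}^H/H!\le e^{-cHL}$, which is $D$-negligible. It is therefore enough to show that the following cannot all hold: $|p-p_0|_J\le J^{-1/2}$, $\sigma<\sqrt k/K$, and $H$ atoms carry all but $1/n$ of $F$.

Suppose they do. Let $\omega=2k/K$. Let $\nu$ be the restriction of $F/Z$ to those of the $H$ atoms that lie in $[\omega,1-\omega]$. Since $\omega/\sigma>2\sqrt k$, the measures $\nu*\phi_\sigma$ and $p(x)\,dx$ differ in total variation by at most $O(1/n)$ plus the mass of $p$ within $2\omega$ of the endpoints. With $m'=\lfloor1/(4\omega)\rfloor$, that mass is at most
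\[
\frac C{m'}\int_0^1\Phi_{m'}\,p\le\frac C{m'}\big(\|p_0\|_\infty+\sqrt{2m'}\,|p-p_0|_J\big)\lesssim\omega .
\]
Thus $e^{-2\pi^2j^2\sigma^2}\hat\nu(j)=\hat p(j)+O(\omega)$ for all $j$. In particular $\hat\nu(0)\to1$, and
\[
\sum_{|j|<m}|\hat\nu(j)|^2\lesssim\sum_{|j|<m}e^{4\pi^2j^2\sigma^2}\big\{|\hat p_0(j)|^2+|\hat p(j)-\hat p_0(j)|^2+\omega^2\big\}\lesssim1 .
\]
For the last bound, the exponential is bounded for $|j|\le\sqrt J$, and it is $n^{o(1)}$ throughout because $m\sigma\ll\sqrt L$. The quantities $|p-p_0|_J^2$ and $m\omega^2$ are $O(n^{-c})$, and by \eqref{eq:fejer} so is $\sum_{|j|>\sqrt J}|\hat p_0(j)|^2$. On the other hand, $\Phi_m\ge0$ and $\nu$ has at most $H$ atoms, so
\[
\sum_{|j|<m}|\hat\nu(j)|^2\ge\iint\Phi_m(x-y)\,d\nu(x)\,d\nu(y)\ge m\sum_z\nu(\{z\})^2\ge\frac mH\,\hat\nu(0)^2\to\infty .
\]
This is a contradiction.

\emph{The Gaussian process.} The event $A>JL$ is $D$-negligible by Assumption~\ref{a:A}, and Lemma~\ref{l:prior}(a) covers $A\le K/(2\sqrt L)$. Let $a$ lie between these bounds. Let $v$ be a unit vector in the span of $\sqrt2\sin(2\pi jx)$, $1\le j\le m$, extended by zero outside $[0,1]$. Then $|\tilde v|^2/(2\pi)$ is a probability density with second moment $\|v'\|_2^2\le(2\pi m)^2$. By Jensen's inequality, under $\mu_a$,
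\[
\operatorname{var}\int_0^1fv=\int_\R|\tilde v(\lambda)|^2\,\frac{e^{-\lambda^2/(4a^2)}}{2a\sqrt\pi}\,d\lambda\ge\frac{\sqrt\pi}a\,e^{-\pi^2m^2/a^2}\ge\frac{n^{-o(1)}}m .
\]
So the vector of the first $m$ sine coefficients of $f$ has density at most $(n^{o(1)}\sqrt m)^m$. A ball of radius $r$ in $\R^m$ has volume at most $(Cr/\sqrt m)^m$. Hence
\[
\mu_a\big(|f-f_0|_{J/2}\le J^{-1/3}\big)\le\big(n^{o(1)}J^{-1/3}\big)^m\le e^{-cmL},
\]
and $mL\gg D$. \qed

\subsection{Proof of Lemma \ref{l:inv}}
It is enough to bound $v=u-u_{0,K}$, which satisfies $\|v\|_{[K]}\le2n^2$ and $|v|_J\lesssim\eta$. Let $\omega=e^6k/J$. Let $\chi$ be the indicator of $[\omega/2,1-\omega/2]$, convolved $k$ times with the uniform density on $[-\omega/(2k),\omega/(2k)]$. Then $0\le\chi\le1$, the support of $\chi$ is $[0,1]$, and $\chi=1$ on $[\omega,1-\omega]$. Moreover $\chi^{(k-1)}$ is Lipschitz on $\R$, and $\|\chi^{(j)}\|_\infty\le(2k/\omega)^j$ for $j\le k$.

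By $k$ integrations by parts, the part of the Fourier series of $\chi v$ beyond $J$ has $L_2$ norm at most
\[
(2\pi J)^{-k}\|(\chi v)^{(k)}\|_2\le2n^2\Big(\frac{K+2e^{-6}J}{2\pi J}\Big)^k\le2n^{-4}.
\]
Parseval's identity gives $\|\chi v\|_2^2\le\int v\cdot\chi v\le|v|_J\|\chi v\|_2+4n^{-2}$. Hence $\|v\|_{L_2[\omega,1-\omega]}\lesssim\eta$.

Every point of $[0,1]$ lies in an interval $I\subset[0,1]$ of length $\ell=e^{-5}k/K$, and $\omega\ll\ell$. Apply \eqref{eq:cheb}, with $I'=I\cap[\omega,1-\omega]$, to the polynomial given by \eqref{eq:taylor}. This yields $\|v\|_\infty\le n^{o(1)}\sqrt J\,\eta$. The two end intervals of length $\omega$ therefore add at most $n^{o(1)}\eta$ to $\|v\|_2$, and at most $n^{o(1)}J^{-1/2}\eta\le\eta$ to $\|v\|_1$. \qed

\end{document}
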